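\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\univ}{\mathcal{U}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\Mo}{\bigcirc}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\contr}{\mathtt{isContr}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\CC}{\mathbf{CC}}
\newcommand{\MP}{\mathbf{MP}}
\newcommand{\cob}{\mathsf{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{axiom}[thm]{Axiom}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Higher Turing Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Swan formulated Turing reducibility as an order on modalities in homotopy type
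theory, and proposed the nullifications of countable families of classically
contractible types as higher dimensional Turing degrees. We prove two structure
theorems for these degrees.

The first classifies the degrees of finitary oracles, whose types are built from
propositions by finitely many pushouts. Such a degree is determined by one
Lawvere--Tierney topology for each finite complex, and we compute these
topologies from the Bousfield order on finite complexes. It follows that
dimension acts as a bound on oracle use. Identity bounded, computable Lipschitz
and weak truth table reducibility can all be expressed by higher Turing
reducibility.

The second produces oracles that are invisible in every finite dimension. By a
finite injury argument we embed the classical subsets of $\NN$ in the lex
degrees, in such a way that the resulting models of homotopy type theory all
satisfy Church's thesis and have the same $n$-types for every $n$. Only the
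least of these degrees is topological, and Whitehead's principle fails in its
subuniverse. The proof uses choice over $\Pi^0_1$ propositions, which we verify,
together with Swan's computable choice, in a sheaf model over cubical
assemblies.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Turing degrees and modalities}

Hyland embedded the Turing degrees in the lattice of Lawvere--Tierney topologies
of the effective topos \cite{Hyl82}. The whole lattice is now understood as a
lattice of generalised oracles \cite{LvO13,Kih23,AB26}. Swan \cite{Swa24} carried
this picture into homotopy type theory (HoTT). There an oracle $\chi$ is
represented by the propositions ``$\chi(n)$ is defined'', and to compute relative
to $\chi$ is to nullify them.

Types of any dimension can be nullified. Swan therefore proposed a higher
computability theory, in which an oracle is any countable family of types that
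become contractible once computational information is erased. We call the
resulting modalities \emph{higher Turing degrees}. His examples were the iterated
suspensions of ordinary oracles, and he left the general theory for future work.

Two questions come first. When is one higher oracle reducible to another? And do
higher oracles give new models of HoTT? The degrees to which proofs can be
relativised are the lex ones. So the second question asks whether every lex
degree is topological, and hence already accounted for by Hyland's lattice.

\subsection{Oracles and finite complexes}

We answer the first question for \emph{finitary} oracles, whose types are built
from propositions by finitely many pushouts. This class contains the Turing
oracles and all their suspensions. For a finite complex $K$ and a modality $\Mo$,
let $J_K(\Mo)$ be the class of propositions $P$ for which the join $K*P$ is
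$\Mo$-connected. This class is a Lawvere--Tierney topology. We say that a family
of types \emph{kills} $K$ if its nullification makes $K$ contractible.

\begin{thmA}
Let $A$ and $B$ be finitary oracles. Then $A\le_T B$ if and only if
$J_K(\Mo_A)\subseteq J_K(\Mo_B)$ for all finite complexes $K$. Each $J_K(\Mo_B)$
has an explicit set of generators. In particular, if $B_m=L_m*Q_m$ for finite
complexes $L_m$ and propositions $Q_m$, then $J_K(\Mo_B)$ is generated by the
disjunctions $\bigvee_{m\in F}Q_m$, where $F$ is finite and $(L_m)_{m\in F}$
kills $K$.
\end{thmA}

Thus finitary reducibility splits into ordinary oracle computation and the
homotopy theory of finite complexes. The latter decides which queries are
permitted. Theorem~A needs no axioms beyond HoTT. We prove it in
Section~\ref{sec:class}, and in Section~\ref{sec:use} we use it to recover the
bounded forms of Turing reducibility.

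\subsection{Oracles and subtoposes}

By Theorem~A, a finitary lex degree is determined by its action on propositions.
For infinite dimensional oracles this fails badly. Below, \emph{closed choice} is
the axiom of choice for families indexed by a $\Pi^0_1$ proposition.

\begin{thmB}
Assume computable choice, Markov's principle and closed choice. There are lex
higher Turing degrees $\Mo_S$, indexed by the $\neg\neg$-stable subsets $S$ of
$\NN$, such that:
\begin{enumerate}
\item $\Mo_S\le_T\Mo_{S'}$ if and only if $S\subseteq S'$.
\item For every $n$, all the $\Mo_S$ have the same $n$-truncated modal types.
\item $\NN$ is $\Mo_S$-modal, so each subuniverse satisfies Church's thesis.
\item $\Mo_S$ is topological if and only if $S$ is empty.
\item Whitehead's principle fails in the subuniverse of $\Mo_\emptyset$.
\end{enumerate}
\end{thmB}

So there are oracles that change the model of HoTT, relative to $\Mo_\emptyset$,
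while computing no new element of any truncated type. The hypotheses hold in a
realizability model (Theorem~\ref{thm:model}). This is a sheaf model over the one
used by Swan. We do not know whether closed choice holds in his model itself.

\subsection{Earlier work}

The order ``$L$ kills $K$'' is due to Bousfield and Dror Farjoun
\cite{Bou94,DF96}. Our case distinctions in Section~\ref{sec:class} are an
application of Friedman's relativised double negation \cite{Fri78}. The closest
precedent for the topologies $J_K$ is Maruyama's recovery of a Lawvere--Tierney
topology from its action on a family of Eilenberg--Mac\,Lane types \cite{Mar26}.
That paper also builds subtoposes of higher realizability toposes, following the
programme of \cite{AE25}. All objects there are truncated, so the distinctions in
Theorem~B cannot appear.

For Grothendieck $\infty$-toposes, non-topological lex localisations are well
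known \cite{Lur09,ABFJ24}. The counterexamples to hypercompleteness in
\cite{DHI04} and \cite[\S6.5.4]{Lur09} suggested the shape of our oracle. Our test
for lexness is a case of the criterion in \cite{ABFJ22}. Disjunctions of $\Pi^0_1$
propositions as oracles go back to Lifschitz realizability \cite{vO08}, and the
priority method is that of Friedberg and Muchnik \cite{Soa87}.

\section{Background and notation}

\subsection{Homotopy type theory}

We work in HoTT \cite{HoTT} with pushouts, truncations and nullification, and
without propositional resizing. The connectives $\exists$ and $\vee$ are
truncated. A proposition $P$ is \emph{stable} if $\neg\neg P\to P$. A type $X$ is
$k$-connected if $\|X\|_k$ is contractible, and $\infty$-connected if this holds
for all $k$. \emph{Whitehead's principle} says that $\infty$-connected types are
contractible. A map $f:K\to X$ is \emph{constant} if it comes with a point in the
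fibre of $X\to X^K$ over $f$.

The join $X*Y$ is naturally associative and commutative, and $P*Q=P\vee Q$ for
propositions. Joining with a merely inhabited type raises connectivity by one. A
pullback of $(k+1)$-connected types is $k$-connected. Sequential colimits commute
with $\Sigma$-types and identity types, and hence with pullbacks \cite{SvDR20}.

\subsection{Modalities}

We use the theory of modalities from \cite{RSS20}. For a family of types $B$, we
write $\Mo_B$ for its nullification. We say $B$ \emph{kills} $X$ if $X$ is
$\Mo_B$-connected, that is, if every $B$-null type is $X$-null. As in
\cite{Swa24}, $\Mo\le_T\Mo'$ means that every $\Mo$-connected type is
$\Mo'$-connected. We write $A\le_T B$ for $\Mo_A\le_T\Mo_B$, which holds precisely
when $B$ kills every member of $A$.

The $\Mo$-connected maps are inverted by $\Mo$ and are closed under pushout. If
$f$ is connected, then $g$ is connected if and only if $g\circ f$ is. The
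statement that a map between modal types is an equivalence is itself modal.

Lex modalities preserve pullbacks. A \emph{topological} modality is the
nullification of a family of propositions, and is lex. One example is the closed
modality $X\mapsto X*R$ of a proposition $R$. It nullifies the family
$(\emptyset)_{r:R}$. Its modal types, which we call \emph{$R$-closed}, are those
that are contractible if $R$ holds. For every element of $X*R$, either $R$ holds
or the element merely comes from $X$. We need two further results.

\begin{thm}[{\cite[Theorem 3.11]{RSS20}}]\label{thm:rss}
Suppose that every family of $\Mo_B$-modal types over any $B_i$ is fibrewise
equivalent to a single modal type. Then $\Mo_B$ is lex.
\end{thm}

\begin{thm}[{\cite[Section 2]{CORS20}}]\label{thm:cors}
For a modality $\Mo$, the types whose identity types are $\Mo$-modal form a
reflective subuniverse. Its unit $\eta'$ satisfies
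$(\eta'x=\eta'y)\simeq\Mo(x=y)$.
\end{thm}

\begin{lemma}\label{lem:join}
Let $\Mo$ be a modality.
\begin{enumerate}
\item Suppose that $X$ is $\Mo$-connected whenever $Y$ is inhabited. Then $X$ is
$\Mo$-connected if and only if $X*Y$ is. In particular the join of a connected
type with any type is connected.
\item A type $Z$ is $(X*Y)$-null if and only if the fibres of $Z\to Z^Y$ are
$X$-null. Hence if $(B_i)_i$ kills $X$, then $(B_i*Y)_i$ kills $X*Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the map $X\to X*Y$ is a pushout of the connected map $X\times Y\to Y$.
For (2), let $F_f$ be the fibre over $f:Z^Y$. Then $Z\simeq\sum_fF_f$ and
$Z^{X*Y}\simeq\sum_f(F_f)^X$. The map $Z\to Z^{X*Y}$ is the sum of the maps
$F_f\to(F_f)^X$.
\end{proof}

\subsection{Finite complexes}

The \emph{finite complexes} are the types generated from $\emptyset$ and $1$ by
pushouts.

\begin{lemma}\label{lem:finite}
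Let $K$ be a finite complex.
\begin{enumerate}
\item If $M$ is a lex modality, then $M(X^K)\simeq(MX)^K$. Hence $M$ preserves
$K$-null types, and if $f:K\to X$ becomes constant in $MX$, then
$M(f\text{ is constant})$ is inhabited.
\item We have $\colim_n(X_n^K)\simeq(\colim_nX_n)^K$. Hence the colimit is
$K$-null if the $X_n$ are eventually $K$-null. A map $K\to X_0$ that becomes
constant in the colimit merely becomes constant in some $X_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both equivalences follow by induction on $K$, because $M$ and sequential colimits
preserve pullbacks and the unit type. They also preserve the fibres of
$X\to X^K$, which gives the remaining claims.
\end{proof}

\subsection{Topologies}

A \emph{topology} is a predicate $J$ on propositions such that $J(\top)$ holds,
and $J(P)$ follows from $J(Q)$ and $Q\to J(P)$. This is the same as a
Lawvere--Tierney topology.

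Given a proposition $R$, we call $Q$ \emph{$R$-dense} if $(Q\to R)\to R$. When the
goal is to prove $R$, we may assume finitely many $R$-dense propositions. For
every $Q$, the proposition $Q\vee(Q\to R)$ is $R$-dense.

A proposition $P$ is \emph{dense for} a class $\mathcal Q$ of propositions if
every proposition $R$ holds for which $P\to R$ and all members of $\mathcal Q$ are
$R$-dense. Any topology $J$ containing $\mathcal Q$ then contains $P$, as we see
by taking $R=J(P)$. For a small family $\mathcal Q$, density says that
$\mathcal Q$ kills $P$. We say $J$ is \emph{generated} by $\mathcal Q$ if it
consists of the propositions dense for $\mathcal Q$.

\subsection{Oracles}

A type is \emph{$\nabla$-connected} if every $\neg\neg$-sheaf is null for it. This
holds for $X$ whenever $\neg\neg\contr(X)$.

\begin{defn}[{\cite[Section 10]{Swa24}}]
A \emph{higher oracle} is a family $A:\NN\to\univ$ of $\nabla$-connected types.
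Its \emph{higher Turing degree} is the modality $\Mo_A$.
\end{defn}

A \emph{Turing oracle} is a stable predicate $\chi$ on $\NN$. We regard it as the
family of propositions $\chi(n)\dn:=\chi(n)\vee\neg\chi(n)$.

Markov's principle, $\MP$, says that a binary sequence that is not identically
$0$ takes the value $1$. The following axiom is from \cite[Section 6]{Swa24}. It
refers to a function $\varphi^t_e(n):\NN+\{\bot\}$ that takes a numerical value
for at most one $t$. That value is written $\varphi_e(n)$.

\begin{axiom}[Computable choice, $\CC$]
Let $\rho(n,m)$ be a family of stable propositions over $\NN\times\NN$ such that
each $\exists m.\,\rho(n,m)$ is stable. Then there merely exists $e$ such that
$\varphi_e(n)$ is defined and satisfies $\rho(n,\varphi_e(n))$ whenever
$\exists m.\,\rho(n,m)$.
\end{axiom}

It implies Church's thesis, that every function $\NN\to\NN$ is merely of the form
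$\varphi_e$.

\section{The classification of finitary oracles}\label{sec:class}

No computability axioms are used in this section, and neither is
$\nabla$-connectedness.

\subsection{The spectrum of a modality}

\begin{defn}
The \emph{finitary types} are the types generated from propositions by pushouts.
An oracle is \emph{finitary} if all its members are.
\end{defn}

Products distribute over pushouts, so finitary types are closed under products
and joins. They include $K*P$ for every finite complex $K$ and proposition $P$.

\begin{defn}
The \emph{spectrum} of a modality $\Mo$ assigns to each finite complex $K$ the
class $J_K(\Mo)$ of propositions $P$ such that $K*P$ is $\Mo$-connected.
\end{defn}

\begin{lemma}\label{lem:top}
Each $J_K(\Mo)$ is a topology.
\end{lemma}

\begin{proof}
The type $K*\top$ is contractible. Suppose that $K*Q$ is connected, and that $Q$
implies that $K*P$ is connected. Then $(K*P)*Q\simeq(K*Q)*P$ is connected, and so
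is $K*P$, both by Lemma~\ref{lem:join}(1).
\end{proof}

Classically a finitary type is a finite complex. The next lemma is a relative
form of this fact.

\begin{lemma}\label{lem:local}
Let $A$ be finitary and $R$ a proposition. Then the proposition
\[ D(A,R):=\text{there merely exists a finite complex $K$ with }A*R\simeq K*R \]
is $R$-dense.
\end{lemma}

\begin{proof}
We use induction on $A$. Assume $D(A,R)\to R$, with the goal of proving $R$.

Let $A$ be a proposition. If $A$ holds, we can take $K=1$, so $A\to R$. But then
$A*R\simeq\emptyset*R$, and $R$ follows.

Let $A$ be the pushout of $A_1\leftarrow A_0\to A_2$. By induction we may assume
$A_i*R\simeq K_i*R$. This gives maps $K_0\to K_i*R$ for $i=1,2$. By
Lemma~\ref{lem:finite}(1), either $R$ holds or both merely lift to maps
$K_0\to K_i$. In the second case let $K$ be the pushout of the lifts. The two
spans have equivalent reflections under $-*R$, and so do their pushouts. Thus
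$A*R\simeq K*R$, and $R$ follows.
\end{proof}

\begin{thm}\label{thm:detect}
Let $A$ be a family of finitary types and $\Mo$ any modality. Then
$\Mo_A\le_T\Mo$ if and only if $J_K(\Mo_A)\subseteq J_K(\Mo)$ for every finite
complex $K$.
\end{thm}

\begin{proof}
One direction is immediate. For the other, fix $n$ and let $R$ be the proposition
that $A_n$ is $\Mo$-connected. To prove $R$ we may assume $A_n*R\simeq K*R$, by
Lemma~\ref{lem:local}. Since $A$ kills $A_n*R$, we have
$R\in J_K(\Mo_A)\subseteq J_K(\Mo)$. So $A_n*R$ is $\Mo$-connected. Now $R$
implies that $A_n$ is $\Mo$-connected, by its definition. Hence
Lemma~\ref{lem:join}(1) applies, and $A_n$ is $\Mo$-connected.
\end{proof}

\begin{cor}\label{cor:lexfin}
If $\Mo$ is lex, then $P\in J_K(\Mo)$ if and only if $\Mo(P\vee\contr K)$. Hence
two finitary lex degrees that agree on propositions are equal.
\end{cor}

\begin{proof}
The proposition $P\vee\contr K$ makes $K*P$ contractible, which gives one
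direction. Conversely, if $K*P$ is connected, then $K\to\Mo(K*P)$ is constant.
Apply Lemma~\ref{lem:finite}(1) to $\Mo$ and then to $-*P$. Under $\Mo$ we find
that $P$ holds or the identity of $K$ is constant. The last claim now follows from
Theorem~\ref{thm:detect}.
\end{proof}

\subsection{Computing the spectrum}

Nullification is an infinitary inductive construction, and exponentiation by a
finitary type need not commute with sequential colimits. The following
compactness property holds nonetheless.

\begin{prop}\label{prop:compact}
Let $B:\NN\to\univ$ be finitary, let $K$ be a finite complex, and let $R$ be a
proposition such that $B$ kills $K*R$. Then it is $R$-dense that there exists $n$
with the following property: whenever $L_0,\dots,L_{n-1}$ are finite complexes
with $B_m*R\simeq L_m*R$, either $R$ holds or $(L_m)_{m<n}$ kills $K$.
\end{prop}

\begin{proof}
An $R$-closed type is $X$-null if and only if it is $(X*R)$-null. So if
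$B_m*R\simeq L*R$, the $R$-closed types that are $B_m$-null are exactly those that
are $L$-null. We use this several times.

Let $\Mo_n$ nullify $B_0,\dots,B_{n-1}$ and $(\emptyset)_{r:R}$, and put
$X=\colim_n\Mo_nK$. Let $M$ nullify the propositions $D(B_m,R)$, for $m:\NN$,
together with $(\emptyset)_{r:R}$. Then $M$ is lex, and $R$ is $M$-modal by
Lemma~\ref{lem:local}.

We claim that $MX$ is $B_m$-null for every $m$. This statement is $M$-modal, so we
may assume $B_m*R\simeq L*R$ with $L$ a finite complex. Then $\Mo_nK$ is $L$-null
for $n>m$. By Lemma~\ref{lem:finite}, $X$ and $MX$ are $L$-null. As $MX$ is
$R$-closed, the claim follows.

Hence $MX$ is $(K*R)$-null, and so $K$-null. In particular $K\to MX$ is constant.
Since $R$ is $M$-modal, Lemma~\ref{lem:finite}(1) lets us assume, in proving $R$,
that $K\to X$ is constant. By Lemma~\ref{lem:finite}(2) we may then assume that
$K\to\Mo_nK$ is constant for some $n$.

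We check that this $n$ has the stated property. Given $L=(L_m)_{m<n}$, the type
$Z=(\Mo_LK)*R$ is $R$-closed and $L_m$-null for each $m<n$. It is therefore
$\Mo_n$-modal. So $K\to Z$ factors through $\Mo_nK$ and is constant. By
Lemma~\ref{lem:finite}(1), either $R$ holds or the unit $K\to\Mo_LK$ is constant.
In the second case $\Mo_LK$ is contractible.
\end{proof}

\begin{defn}
A proposition $W$ is a \emph{$K$-query} of $B$ if there merely exist finite
complexes $L_0,\dots,L_{n-1}$ that together kill $K$ and satisfy
$B_m*W\simeq L_m*W$ for $m<n$.
\end{defn}

\begin{thm}\label{thm:spectrum}
Let $B:\NN\to\univ$ be finitary and $K$ a finite complex.
\begin{enumerate}
\item $J_K(\Mo_B)$ is generated by the $K$-queries of $B$.
\item Suppose $B_m=L_m*Q_m$, with $L_m$ a finite complex and $Q_m$ a proposition.
Then $J_K(\Mo_B)$ is generated by the propositions $\bigvee_{m\in F}Q_m$, where
$F\subseteq\NN$ is finite and $(L_m)_{m\in F}$ kills $K$.
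\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $W$ be a $K$-query. By Lemma~\ref{lem:join}, $K*W$ is killed by the types
$L_m*W\simeq B_m*W$, and these are killed by $B$. So $J_K(\Mo_B)$ contains the
$K$-queries. By Lemma~\ref{lem:top} it contains everything dense for them.

Conversely, let $P\in J_K(\Mo_B)$. Let $R$ be a proposition such that $P\to R$ and
every $K$-query is $R$-dense. We must prove $R$. Since $B$ kills
$K*R\simeq(K*P)*R$, we may assume we have $n$ as in
Proposition~\ref{prop:compact}. By Lemma~\ref{lem:local} we may assume
$B_m*R\simeq L_m*R$ for $m<n$. Then either $R$ holds or $R$ is a $K$-query. In the
second case $R$ is $R$-dense, and so holds.

(2) For $W=\bigvee_{m\in F}Q_m$ and $m\in F$ we have $L_m*W\simeq B_m*W$. As in
(1), it follows that the listed propositions lie in $J_K(\Mo_B)$.

Conversely, suppose $P\in J_K(\Mo_B)$ and $P\to R$, and that the listed
propositions are $R$-dense. Take $n$ as before. We may assume that
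$\{0,\dots,n-1\}$ is split into a set $F$, on which $Q_m\to R$, and its
complement, on which $Q_m$ holds. Then $B_m*R$ is $L_m*R$ for $m\in F$, and is
$1*R$ for the other $m<n$. So either $R$ holds or $(L_m)_{m\in F}$ kills $K$. In
the second case $\bigvee_{m\in F}Q_m$ is $R$-dense and implies $R$, so $R$ holds.
\end{proof}

Theorems~\ref{thm:detect} and~\ref{thm:spectrum} together give Theorem~A.

\section{Comparison with bounded reducibilities}\label{sec:use}

For a Turing oracle $\chi$ and $f:\NN\to\NN$, let $\chi^f$ be the higher oracle
\[ \chi^f_n:=\Sigma^{f(n)}\chi(n)\dn\;\simeq\;\sph^{f(n)-1}*\chi(n)\dn, \]
where $\sph^{-1}=\emptyset$. For constant $f$, its degree is one of the suspension
modalities of \cite[Section 9]{Swa24}.

\begin{thm}\label{thm:use}
We have $\chi^f\le_T\zeta^g$ if and only if, for every $n$, the proposition
$\chi(n)\dn$ is dense for the family of those $\zeta(m)\dn$ with $g(m)\le f(n)$.
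\end{thm}

\begin{proof}
A finite list of spheres kills $\sph^d$ precisely when one of them has dimension
at most $d$. Indeed, for $e\le d$ we have $\sph^d\simeq\sph^e*\sph^{d-e-1}$. On the
other hand, $\|\sph^d\|_d$ is $\sph^e$-null for all $e>d$ and is not contractible
\cite[Section 8.6]{HoTT}. Now apply Theorem~\ref{thm:spectrum}(2). Every generator
is implied by a generator for which $F$ is a singleton.
\end{proof}

In particular, writing $\mathrm{id}$ for the identity function,
\[ \chi^f\le_T\zeta^{\mathrm{id}}\quad\Longleftrightarrow\quad
\prod_{n:\NN}\Big(\prod_{m\le f(n)}\zeta(m)\dn\Big)\to\chi(n)\dn. \]
Under $\CC$, the right hand side says that a partial computable function finds
$\chi(n)$ from $n$ and $\zeta(0),\dots,\zeta(f(n))$. This is Turing reducibility
with use bounded by $f$. The bounds $n$ and $n+c$ define the identity bounded and
computable Lipschitz reducibilities, which are studied in algorithmic randomness
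\cite{DH10}.

\begin{cor}
Assume $\CC$, and let $\chi,\zeta$ be Turing oracles.
\begin{enumerate}
\item $\chi\le_{\mathrm{ibT}}\zeta$ if and only if
$\chi^{\mathrm{id}}\le_T\zeta^{\mathrm{id}}$.
\item $\chi\le_{\mathrm{cl}}\zeta$ if and only if some iterated suspension of
$\chi^{\mathrm{id}}$ is reducible to $\zeta^{\mathrm{id}}$.
\item $\chi\le_{\mathrm{wtt}}\zeta$ if and only if
$\chi^f\le_T\zeta^{\mathrm{id}}$ for some $f$.
\end{enumerate}
\end{cor}

The order on finite complexes also reappears below every nonzero Turing degree.
Write $K*\chi$ for the oracle $(K*\chi(n)\dn)_n$.

\begin{cor}\label{cor:bousfield}
Let $\chi$ be a Turing oracle with $\neg\prod_n\chi(n)\dn$, and let $K,L$ be finite
complexes. If $L$ kills $K$, then $K*\chi\le_TL*\chi$. If $L$ does not kill $K$,
then $K*\chi\not\le_TL*\zeta$ for every Turing oracle $\zeta$.
\end{cor}

\begin{proof}
The first claim is Lemma~\ref{lem:join}(2). If $L$ does not kill $K$, then
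Theorem~\ref{thm:spectrum}(2) lists no generators for $J_K(\Mo_{L*\zeta})$. So this
topology contains only true propositions.
\end{proof}

\begin{example}
For $p$ prime, let $M_p$ be the cofibre of the degree $p$ map of $\sph^1$. The
type $K(\ZZ/p,1)$ is $M_q$-null exactly when multiplication by $q$ is bijective on
$\ZZ/p$. So $M_q$ does not kill $M_p$ for $q\ne p$. For $\chi$ as in the corollary,
the oracles $M_p*\chi$ form an infinite antichain below $\chi$.
\end{example}

\section{The axiom of closed choice}

\subsection{Closed choice in HoTT}

A proposition is \emph{closed} if it is merely of the form
$\forall i.\,\alpha(i)=0$ for some $\alpha:\NN\to2$. Closed propositions are stable,
and countable conjunctions of such formulas are again closed.

\begin{axiom}[Closed choice]
For every closed proposition $Y$ and family $A:Y\to\univ$, we have
$\prod_{y:Y}\|A(y)\|\to\|\prod_{y:Y}A(y)\|$.
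\end{axiom}

For families of sets this is true in the effective topos, because a
$\neg\neg$-closed subobject of a partitioned assembly is projective.

\begin{lemma}\label{lem:extend}
Assume $\CC$ and $\MP$. If $Y$ is closed, then every $f:Y\to\NN$ is merely
constant.
\end{lemma}

\begin{proof}
Let $Y$ be $\forall i.\,\alpha(i)=0$. By $\CC$ there is $e$ such that $Y$ implies
that $\varphi_e(0)$ is defined and equal to the value of $f$. It is impossible that
$\alpha$ vanishes and $\varphi_e(0)$ is undefined. So by $\MP$ there is $t$ such
that $\alpha(t)=1$ or $\varphi^t_e(0)$ is a number. In the first case any value
will do, and in the second we take that number.
\end{proof}

In the rest of this subsection we assume $\CC$, $\MP$ and closed choice.

\begin{lemma}\label{lem:closed}
Let $Y$ be a closed proposition.
\begin{enumerate}
\item If $\prod_{y:Y}\exists n.\,\psi(y,n)$, then
$\exists n.\prod_{y:Y}\psi(y,n)$. In particular $Y\to\psi_0\vee\psi_1$ implies
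$(Y\to\psi_0)\vee(Y\to\psi_1)$.
\item A product over $Y$ of $k$-connected types is $k$-connected.
\item For sequences $X_0(y)\to X_1(y)\to\cdots$, the map
\[ \colim_n\prod_{y:Y}X_n(y)\longrightarrow\prod_{y:Y}\colim_nX_n(y) \]
is $\infty$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), combine closed choice with Lemma~\ref{lem:extend}. Part (2) follows from
closed choice by induction on $k$, since the identity types of a product are
products of identity types.

For (3), we show by induction on $k$ that the map is $k$-connected for all
sequences. It is surjective: given a section of the colimit, (1) gives a stage $n$
from which all its values merely come, and closed choice lifts it to that stage.
It remains to see that the action on identity types is $(k-1)$-connected. We may
assume that the two elements come from $g,h:\prod_yX_n(y)$. Write $g_m,h_m$ for
their images at stage $m\ge n$. Since sequential colimits commute with identity
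types, the action is the map
\[ \colim_m\prod_y(g_m(y)=h_m(y))\longrightarrow\prod_y\colim_m(g_m(y)=h_m(y)). \]
The inductive hypothesis applies to this map.
\end{proof}

Part (3) gives only an $\infty$-connected map, so we cannot conclude that a
sequential colimit of null types is null. Passing to the limit of the Postnikov
tower repairs this.

\begin{prop}\label{prop:finitestage}
Let $P_0,P_1,\dots$ be propositions, each a disjunction of two closed
propositions, and put $C_n=P_0\wedge\dots\wedge P_{n-1}$. If the $P_i$ kill
$\colim_nX_n$, then there merely exist $n$ and a map $C_n\to X_n$.
\end{prop}

\begin{proof}
Put $E_n=(C_n\to X_n)$, $E=\colim_nE_n$ and $Z=\lim_k\|E\|_k$. There are maps
$\colim_nX_n\to E\to Z\to\|E\|$. It suffices to show that $Z$ is $P_i$-null for all
$i$. The map $\colim_nX_n\to Z$ is then constant, so $Z$ has a point.

Fix $P=P_i=U\vee V$, with $U$ and $V$ closed. A product over $P$ is the pullback of
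the products over $U$ and $V$ along the product over $U\wedge V$. So
Lemma~\ref{lem:closed} has two consequences. A product over $P$ of $k$-connected
types is $(k-1)$-connected, and the map $\colim_n(E_n^P)\to E^P$ is
$\infty$-connected. Since $E_n$ is $P$-null for $n>i$, the map $E\to E^P$ is
$\infty$-connected.

The map $E\to\|E\|_k$ is $k$-connected, so $E^P\to(\|E\|_k)^P$ is
$(k-1)$-connected. By cancellation, $\|E\|_k\to(\|E\|_k)^P$ is $(k-1)$-connected.
Each fibre of $Z\to Z^P$ is therefore the limit of a tower $(F_k)_k$, in which
$F_k$ is $k$-truncated and $(k-1)$-connected. Each map $F_{k+1}\to F_k$ goes from a
$k$-connected type to a $k$-truncated one. Hence it is constant, with a unique
value $a_k$. The limit is then $\prod_k\sum_{x:F_k}(a_k=x)$, which is contractible.
\end{proof}

\subsection{Closed choice in a realizability model}

We now show that the three axioms hold together. The idea is to pass to sheaves on
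the closed propositions. There closed propositions become representable, and so
satisfy choice.

We start from Swan's reflective subuniverse of cubical assemblies
\cite{Uem19,SU21}, \cite[Section 6]{Swa24}, which we call the \emph{base}. It is
given by the nullification $\Diamond$ of a small family of propositions. Discrete
types are $\Diamond$-modal, and all stable propositions are classified by a
discrete type. The base satisfies $\MP$ and $\CC$, with $\varphi$ the usual
enumeration of Turing machines.

Let $\mathbf C$ be the preorder, internal to assemblies, whose objects are the
sequences $p:\NN\to2$. We write $[p]$ for $\forall i.\,p(i)=0$, and put $q\le p$
when $[q]\to[p]$. We use the following construction of Coquand, Ruch and Sattler,
in the form given by Coquand, H\"ofer and Sattler. It is carried out in extensional
type theory and so can be interpreted in assemblies. Higher inductive types are
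provided there by $W$-types with reductions, as in \cite{SU21}.

\begin{thm}[{\cite{CRS21}, \cite[Sections 3 and 4]{CHS26}}]\label{thm:chs}
Cubical presheaves on $\mathbf C$ form a model of HoTT with higher inductive types.
A type $A$ has a fibrant type $A_p$ at each level $p$, and $\Pi$-types are given by
the usual formula for presheaves. Path types, $\Sigma$-types and products over
constant presheaves are levelwise. The cofree presheaf
$p\mapsto\prod_{q\le p}X_q$ on a family of fibrant types is a type of this model.
There is a lex modality $\cob$, the cobar modality, such that a levelwise
equivalence between $\cob$-modal types is an equivalence. This last statement holds
internally to the underlying cubical model.
\end{thm}

Cofree presheaves and presheaves of discrete types are $\cob$-modal. In both cases
the zeroth component of a descent datum gives a retraction of the unit. In the
cofree case we compose it with the counit. In the discrete case we evaluate it at
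the identity, which is natural because paths are constant.

\begin{thm}\label{thm:model}
There is a nontrivial model of HoTT with higher inductive types that satisfies
$\CC$, $\MP$ and closed choice, with $\varphi$ the usual enumeration of Turing
machines.
\end{thm}

\begin{proof}
Call a $\cob$-modal type $A$ a \emph{sheaf} if each $A_p$ is $\Diamond$-modal, and
is contractible when $\neg[p]$. Let $O$ be the presheaf $O_p=\neg[p]$. Among
$\cob$-modal types, the sheaves are those that are null for $(\emptyset)_{o:O}$ and
for the constant presheaves on the generators of $\Diamond$. So they form a lex
reflective subuniverse, and this is our model. Its empty type is $O$, which has no
global element.

For a proposition $\psi$ of the model, with parameters at level $p$, write
$p\Vdash\psi$ for the proposition $\psi_p$ of the base. We first record four facts.

(a) \emph{$\psi$ holds if it is forced at every level. Moreover,
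$p\Vdash\prod_{a:A}\psi(a)$ if and only if $q\Vdash\psi(a)$ for all $q\le p$ and
$a:A_q$.} This is Theorem~\ref{thm:chs}, applied to the map $\psi\to1$.

(b) \emph{For a sheaf $A$, we have $p\Vdash\|A\|$ if and only if
$\Diamond\|A_p\|$.} The left side is a $\Diamond$-modal proposition implied by
$A_p$. Conversely, $p\mapsto\prod_{q\le p}\Diamond\|A_q\|$ is a sheaf and a
proposition, and it receives a map from $A$.

(c) \emph{$p\Vdash\neg\psi$ if and only if $[p]\to\neg(p\Vdash\psi)$.} By (a), the
left side says that $q\Vdash\psi$ implies $\neg[q]$ for all $q\le p$. If $[q]$
holds, then $q$ and $p$ are isomorphic, so it is enough to test $q=p$. It follows
that $p\Vdash\neg\neg\psi$ if and only if $[p]\to\neg\neg(p\Vdash\psi)$.

(d) \emph{The natural numbers of the model are the discrete sheaf
$p\mapsto\NN^{[p]}$.} Consider the map into it from the constant presheaf $\NN$. At
each level it is surjective in the base, by Lemma~\ref{lem:extend}. Two numbers
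with the same image at level $p$ are equal, or else $\neg[p]$. So the reflection of
each fibre is an inhabited proposition.

By (d), a binary sequence at level $p$ is a map $\alpha:\NN\to2^{[p]}$. For
$r\le p$, the proposition $Y:=\forall i.\,\alpha(i)=0$ is forced at $r$ exactly
when $[r]$ implies that $\alpha$ vanishes.

\emph{Markov's principle.} Suppose $p\Vdash\neg Y$. By (c) and $\MP$ in the base,
$[p]$ implies that there is a least $i$ with $\alpha(i)=1$. This defines the
required element of $\NN^{[p]}$.

\emph{Closed choice.} By $\CC$ in the base, we may assume we have $e$ such that
$[p]$ implies $\varphi_e=\alpha$. Take $q$ such that $[q]$ says that $[p]$ holds
and no $\varphi^t_e(i)$ equals $1$. Then $Y$ is represented below $p$ by $q$.
Suppose $p\Vdash\prod_{y:Y}\|A(y)\|$. By (a) and (b) we have $\Diamond\|A_q\|$. By
the Yoneda lemma, $A_q\cong(\prod_{y:Y}A(y))_p$. So
$p\Vdash\|\prod_{y:Y}A(y)\|$, by (b).

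\emph{Computable choice.} Suppose $\rho$ satisfies the hypotheses of $\CC$ at level
$p$. In the base put $\rho'(n,m):=[p]\wedge(p\Vdash\rho(n,m))$. This is stable, by
(c). If $\neg\neg\exists m.\,\rho'(n,m)$, then $[p]$ holds and, by (c),
$p\Vdash\exists m.\,\rho(n,m)$. Hence $\exists m.\,\rho'(n,m)$, by (b) and (d). So
$\CC$ in the base gives a code $e$ for $\rho'$.

We check that $e$ works at level $p$. Let $q\le p$ and $x:\NN^{[q]}$, and suppose
$q\Vdash\exists m.\,\rho(x,m)$. The statement that $\varphi_e(x)$ is defined and
satisfies $\rho(x,\varphi_e(x))$ is stable, since the model satisfies $\MP$. By (c)
we may therefore assume $[q]$. Then $q$ is isomorphic to $p$ and $x$ is a number, so
the statement follows from the choice of $e$.
\end{proof}

\section{Lex degrees that are not topological}

Throughout this section we assume $\CC$, $\MP$ and closed choice.

\subsection{Infinite joins}

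A \emph{literal} is a triple $(k,i,\pm)$, which lies in \emph{column} $k$ and
\emph{row} $i$. Fix a bijection $\langle-,-,-\rangle:\NN^3\to\NN$ with
$\langle c,r,x\rangle\ge x$. The column $k=\langle c,r,x\rangle$ has \emph{colour}
$c(k):=c$.

A \emph{schedule} is a function that removes at most one literal at each stage
$z:\NN$, and at most one literal in total from each column. We will choose a
schedule in Section~\ref{sec:priority}. Given one, we identify each literal with
the closed proposition that it is never removed. Write $U_{k,i}$ and $V_{k,i}$ for
the two literals in column $k$ and row $i$, and put
\begin{align*}
G_{k,i}&:=U_{k,i}+V_{k,i}, &
B_{k,t}&:=\colim_m\,(G_{k,t}*\dots*G_{k,t+m-1}),\\
P_{k,i}&:=U_{k,i}\vee V_{k,i}, &
Q_k&:=(\forall i.\,U_{k,i})\vee(\forall i.\,V_{k,i}).
\end{align*}
Joins commute with sequential colimits, so $B_{k,t}\simeq G_{k,t}*B_{k,t+1}$.

\begin{lemma}\label{lem:Q}
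We have $\neg\neg Q_k$, and $Q_k$ implies that all $P_{k,i}$ and $B_{k,t}$ are
contractible.
\end{lemma}

\begin{proof}
The first claim holds because the column loses at most one literal. Given $Q_k$, we
may choose a point in every $G_{k,i}$. Each transition map in the sequence defining
$B_{k,t}$ then factors through a cone, so the colimit is contractible.
\end{proof}

\begin{defn}
For a stable subset $S$ of $\NN$, let $\Mo_S$ be the nullification of the countable
family consisting of all $P_{k,i}$ and all $B_{k,t}*(c(k)\notin S)$.
\end{defn}

By Lemma~\ref{lem:Q} this is a higher Turing degree. The modality $\Mo_\emptyset$
nullifies only the $P_{k,i}$, and so is topological. If $S\subseteq S'$, then each
generator of $\Mo_S$ is a generator of $\Mo_{S'}$, or the join of one with a
proposition. Hence $\Mo_S\le_T\Mo_{S'}$.

\begin{prop}\label{prop:lex}
Each $\Mo_S$ is lex.
\end{prop}

\begin{proof}
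We first show that the identity types of each generator are $\Mo_S$-connected. This
is clear for $P_{k,i}$. Any other generator has the form $G_{k,t}*X$, where $X$ is
the generator $B_{k,t+1}*(c(k)\notin S)$. Our goal is a modal proposition and
$\|G_{k,t}\|=P_{k,t}$ is connected, so we may assume we have $g:G_{k,t}$.

Let $Z$ be a type whose identity types are modal. The fibre of $Z\to Z^{G_{k,t}}$
over $f$ is equivalent to the type of $h:\prod_{g'}(f(g')=f(g))$ with
$h(g)=\mathtt{refl}$. This type is modal, and hence $X$-null. By
Lemma~\ref{lem:join}(2), $Z$ is $(G_{k,t}*X)$-null. So the reflection of
$G_{k,t}*X$ in Theorem~\ref{thm:cors} is contractible, and its identity types are
connected.

Now let $F$ be a family of modal types over a generator $A$. For $a:A$, the fibres
of $F(a)\to\sum_{a'}F(a')$ are identity types of $A$, and so are connected. Hence
$F(a)\simeq\Mo_S\sum_{a'}F(a')$, and Theorem~\ref{thm:rss} applies.
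\end{proof}

\begin{prop}\label{prop:trunc}
An $n$-truncated type is $\Mo_S$-modal if and only if it is $\Mo_\emptyset$-modal.
Moreover, $\NN$ is modal.
\end{prop}

\begin{proof}
Let $Z$ be $n$-truncated and $\Mo_\emptyset$-modal, and let $X=B_{k,t}*W$ for a
proposition $W$. The statement that $Z$ is $X$-null is $\Mo_\emptyset$-modal, so we
may assume $P_{k,t},\dots,P_{k,t+n+1}$. Then $X$ has $n+2$ merely inhabited join
factors. It is therefore $n$-connected, and $Z$ is $X$-null. The converse holds
because $\Mo_\emptyset\le_T\Mo_S$.

Next let $P=U\vee V$ be one of the $P_{k,i}$. Since $\neg\neg P$, the map
$\NN\to\NN^P$ is injective. Given $f:P\to\NN$, Lemma~\ref{lem:extend} gives numbers
$a$ and $b$ such that $f$ equals $a$ on $U$ and $b$ on $V$. If $a=b$, then $f$ is
constant. Otherwise $\neg(U\wedge V)$, so by $\MP$ one of $U,V$ is false. The other
is then true, so $P$ holds and again $f$ is constant.
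\end{proof}

It remains to choose the schedule so that the $\Mo_S$ are distinct.

\subsection{An obstruction in finite dimension}

Let $U_i,V_i$ be closed propositions for $i<n$, which we again call literals, and
put $G_i=U_i+V_i$. An \emph{option for $n$} is one of these $2n$ literals or the
symbol $\circ$. For a literal $w$, let $E_w$ say that $w$ is false and all the other
literals are true. Let $E_\circ$ say that all the literals are true.

The next lemma extracts computational information from a section of a finite join.
It is a synthetic form of the Poincar\'e--Miranda theorem.

\begin{lemma}\label{lem:miranda}
Let $H$ be closed, and suppose we have a map
\[ H\wedge\bigwedge_{i<n}(U_i\vee V_i)\longrightarrow T:=G_0*\dots*G_{n-1}. \]
Then there merely exists an option $w$ such that $\neg(H\wedge E_w)$.
\end{lemma}

\begin{proof}
Let $R$ be the conclusion. Call a type $X$ \emph{negligible} if $X*R$ is
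$\infty$-connected. Since $-*R$ is lex, negligible types are closed under pullback.
Given two elements of a negligible type, either $R$ holds or they are merely equal.

\emph{Step 1.} Let $\ell$ be a literal, and let $Y$ be a conjunction of $H$ with
literals other than $\ell$. Let $A:Y\to\univ$ be such that each $A(y)*\ell$ is
contractible. We claim that $\prod_yA(y)$ is negligible.

The proposition $H\wedge E_\ell$ implies $Y$ and $\neg\ell$. So $Y\to\ell$ implies
$R$. By hypothesis $\|A(y)\|\vee\ell$ holds for all $y$. By
Lemma~\ref{lem:closed}(1) and closed choice we obtain $\|\prod_yA(y)\|\vee R$. Each
identity type of $\prod_yA(y)$ is the product of a family satisfying the same
hypothesis, since $-*\ell$ is lex. It follows by induction on $k$ that
$(\prod_yA(y))*R$ is $k$-connected for all $k$ and all such $A$.

\emph{Step 2.} The claim still holds if we add to $Y$ conjuncts $U_i\vee V_i$ from
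rows not containing $\ell$. This follows by induction on the number of such
conjuncts. Indeed, a product over $Y'\wedge(U_i\vee V_i)$ is a pullback of the
products over $Y'\wedge U_i$, $Y'\wedge V_i$ and $Y'\wedge U_i\wedge V_i$.

\emph{Step 3.} For $t\le n$ put
\[ H_t=H\wedge\bigwedge_{i<t}(U_i\wedge V_i),\qquad
C_t=\bigwedge_{t\le i<n}(U_i\vee V_i),\qquad T_t=G_0*\dots*G_{t-1}. \]
Let $N_t$ be the fibre of $T\to T^{T_t}$ over the inclusion $T_t\to T$. It is the
type of nullhomotopies of that inclusion, and $N_0\simeq T$.

By the universal property of the join, the inclusion $T_t*G_t\to T$ corresponds to a
map $G_t\to N_t$, and $N_{t+1}$ is the type of nullhomotopies of this map. So $U_t$
gives a point $u_t:N_t$ and $V_t$ gives a point $v_t:N_t$. If both hold, then
$G_t\simeq2$ and
\[ N_{t+1}\simeq(u_t=v_t). \]

We show by induction on $t$ that either $R$ holds or there merely exists a map
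$H_t\wedge C_t\to N_t$. The case $t=0$ is given. Let $s$ be such a map for some
$t<n$.

Under $H_t\wedge U_t$, the type $G_t*V_t\simeq(1+V_t)*V_t$ is contractible, and
hence so is $T*V_t$. Also $T_t\simeq\sph^{t-1}$ is a finite complex. So $N_t*V_t$ is
contractible, by Lemma~\ref{lem:finite}(1). By Step~2, the type of maps
$H_t\wedge U_t\wedge C_{t+1}\to N_t$ is negligible. Thus either $R$ holds, or $s$
merely agrees with $u_t$ on $H_t\wedge U_t\wedge C_{t+1}$. In the same way, either
$R$ holds, or $s$ merely agrees with $v_t$ on $H_t\wedge V_t\wedge C_{t+1}$.
Composing the two homotopies over $H_{t+1}\wedge C_{t+1}$ gives $u_t=v_t$ there.
This is the required map into $N_{t+1}$.

For $t=n$ we find that either $R$ holds or $H_n\to N_n$. Under $H_n$, the type $N_n$
says that $\sph^{n-1}$ is contractible, which is false. So in the second case
$\neg H_n$. Since $H_n$ is $H\wedge E_\circ$, this also gives $R$.
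\end{proof}

\subsection{A finite injury construction}\label{sec:priority}

Given a schedule, let $H_{k,n,s}$ be the closed proposition that no column $k'<n$
other than $k$ loses a literal at any stage $\ge s$. Let $E_{k,n,w}$ be the
proposition $E_w$ for the first $n$ rows of column $k$. We code options by numbers.

\begin{lemma}\label{lem:priority}
There is a schedule with the following property. For no colour $c$ are there
functions $n:\NN\to\NN$ and $w:\NN^2\to\NN$ such that, for all $k$ of colour $c$ and
all $s$, the value $w(k,s)$ is an option for $n(k)$ and
\[ \neg\big(H_{k,n(k),s}\wedge E_{k,n(k),w(k,s)}\big). \]
\end{lemma}

\begin{proof}
We have a requirement for each $r=\langle c,a,b\rangle$. At every stage it has a
counter $x_r$, initially $0$, and a current column $k_r=\langle c,r,x_r\rangle$. It
is either \emph{waiting}, as it is initially, or \emph{done}.

At stage $z$, a waiting requirement $r\le z$ \emph{needs attention} if there are
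$s\le z$, $n$ and $w$ such that:
\begin{enumerate}
\item $\varphi_a(k_r)=n$ and $\varphi_b(k_r,s)=w$, both within $z$ steps;
\item $w$ is an option for $n$;
\item no column below $n$ lost a literal at any of the stages $s,\dots,z-1$.
\end{enumerate}
This is decidable. The least such $r$, if there is one, \emph{acts} with the least
such $s$. If $w$ is a literal, it removes $w$ from column $k_r$. It then becomes
done. Every $r'>r$ becomes waiting, and its counter is changed to
$\max(x_{r'}+1,n)$.

Each column belongs to a single requirement, which acts on it at most once. So this
is a schedule. Between two actions of $r$ some smaller requirement acts. Hence $r$
acts at most $2^r$ times.

Suppose $c,n,w$ are as in the statement. By Church's thesis we may take codes $a,b$
for $n,w$. Put $r=\langle c,a,b\rangle$. Our goal is a contradiction, so we may use
finitely many instances of excluded middle. In particular we may assume that a set
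of stages of bounded cardinality is empty or has a last element.

Let $z_0$ be the first stage from which no requirement below $r$ acts. At $z_0$ the
requirement $r$ is waiting, and its column $k$ is untouched and never changes again.
We may also take a stage from which no column below $n(k)$ loses a literal. If $r$
never acted from $z_0$ on, it would be the least requirement needing attention at
all large stages, which is absurd. So we may assume that $r$ acts at a stage
$z\ge z_0$, with some $s\le z$.

No column below $n(k)$ loses a literal at the stages $s,\dots,z-1$. At stage $z$
only column $k$ is affected. After stage $z$ only requirements above $r$ act, and
their columns are at least $n(k)$. Thus $H_{k,n(k),s}$ holds. Column $k$ loses
exactly the literal $w(k,s)$, or nothing if $w(k,s)=\circ$. Thus
$E_{k,n(k),w(k,s)}$ holds as well. This is a contradiction.
\end{proof}

\subsection{Separating the degrees}

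We now fix the schedule of Lemma~\ref{lem:priority}. Let $M_k$ be the topological
modality that nullifies $P_{k,i}$ for all $i$, and $Q_{k'}$ for all $k'\ne k$.

\begin{prop}\label{prop:separate}
For every colour $c$, it is false that $B_{k,0}$ is $M_k$-connected for all $k$ of
colour $c$.
\end{prop}

\begin{proof}
Suppose otherwise, and let $k$ have colour $c$. Each generator of $M_k$ is a
disjunction of two closed propositions. By Proposition~\ref{prop:finitestage},
increasing $n$ if necessary, there merely exist $n$ and a map
\[ \bigwedge_{k'<n,\,k'\ne k}Q_{k'}\;\wedge\;\bigwedge_{i<n}P_{k,i}
\longrightarrow G_{k,0}*\dots*G_{k,n-1}. \]
For every $s$, the proposition $H_{k,n,s}$ implies each $Q_{k'}$ on the left. Indeed,
inspecting the first $s$ stages tells us which side of column $k'$ stays true. So
Lemma~\ref{lem:miranda} applies with $H=H_{k,n,s}$. It shows that for every $s$ there
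merely exists an option $w$ with $\neg(H_{k,n,s}\wedge E_{k,n,w})$.

This relation between $s$ and $w$ is stable. By $\CC$ there is $e$ such that
$\varphi_e$ is total and gives such an option for every $s$. The resulting relation
between $k$ and the pair $(n,e)$ is stable, by $\MP$. A second application of $\CC$
gives functions $n(k)$ and $w(k,s)$ that contradict Lemma~\ref{lem:priority}.
\end{proof}

\begin{proof}[Proof of Theorem B]
The modalities $\Mo_S$ are lex by Proposition~\ref{prop:lex}. Parts (2) and (3) are
Proposition~\ref{prop:trunc}. Church's thesis is inherited because $\NN$ and
$\NN\to\NN$ are unchanged.

For (1) we have already seen that $\Mo_S$ is monotone in $S$. Conversely, suppose
$\Mo_S\le_T\Mo_{S'}$ and $c\in S$. Since $S'$ is stable, it suffices to refute
$c\notin S'$. Assume this, and let $k$ have colour $c$. The generators of $\Mo_{S'}$
from the other columns are $M_k$-connected, by Lemma~\ref{lem:Q}. Those from column
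$k$ are the $P_{k,i}$ and contractible types. Hence $\Mo_S\le_T\Mo_{S'}\le_TM_k$. But
$B_{k,0}$ is a generator of $\Mo_S$, so it is $M_k$-connected. This holds for all $k$
of colour $c$, contradicting Proposition~\ref{prop:separate}.

For (4), suppose $\Mo_S$ is the nullification of a family of propositions. By (2),
$\Mo_S$ and $\Mo_\emptyset$ agree on propositions, so these generators are
$\Mo_\emptyset$-connected. Thus $\Mo_S\le_T\Mo_\emptyset$, and $S$ is empty by (1).

For (5), every truncated $\Mo_\emptyset$-modal type is $B_{k,0}$-null, by (2) applied
to $S=\NN$. So each $\Mo_\emptyset B_{k,0}$ is $\infty$-connected in the subuniverse.
Since $\Mo_\emptyset\le_TM_k$, Proposition~\ref{prop:separate} shows that these types
are not all contractible.
\end{proof}

\begin{cor}
All the degrees $\Mo_S$ have the same spectrum, and $\Mo_S$ is not finitary if $S$ is
inhabited. In particular Theorem~\ref{thm:detect} does not extend to sequential
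colimits of finitary types.
\end{cor}

\begin{proof}
The spectra agree by Corollary~\ref{cor:lexfin} and Theorem~B(2). If $\Mo_S$ were
finitary, Theorem~\ref{thm:detect} would give $\Mo_S\le_T\Mo_\emptyset$. Finally, the
generators of $\Mo_S$ are sequential colimits of finitary types.
\end{proof}

\section{Conclusion and further questions}

A finitary higher oracle is an ordinary generalised oracle whose queries are
restricted by the homotopy theory of finite complexes. Infinite joins go beyond this
description. They give subuniverses that no Lawvere--Tierney topology produces, and
that no truncated type can tell apart. We end with three problems.

\subsection*{Chromatic degrees}
Classically, the order on $p$-torsion finite suspensions is determined by
connectivity and chromatic type \cite{Bou94}. Theorem~A refers to the order on finite
complexes as computed inside HoTT. We have evaluated it only for spheres and some
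Moore spaces. A proof that it agrees with the classical order in realizability models
would, by Corollary~\ref{cor:bousfield}, give a chromatic filtration below every
nonzero Turing degree.

\subsection*{Which topologies have lex refinements?}
The topology $\Mo_\emptyset$ was built by a priority argument, and it lies below the
topology of Lifschitz realizability. It would be good to know whether Whitehead's
principle can fail for a naturally occurring topology, in a model where it holds for
the base.

\subsection*{The role of closed choice}
Computable choice and Markov's principle concern only sets, while
Lemma~\ref{lem:miranda} needs control of the higher cohomology of closed
propositions. Closed choice supplies that control. We do not know whether Theorem~B
can be proved without it.

\end{document}
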